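\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{#1,#2}}
\newcommand{\Mst}{\overline{\mathrm{M}}}
\newcommand{\Mres}{\widetilde{\mathcal{M}}_{3,n}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\SL}{\mathrm{SL}_3}
\newcommand{\Hz}{\mathrm{H}^0}
\newcommand{\git}{/\!\!/}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
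\newtheorem{example}[theorem]{Example}

\title[The canonical map in genus $3$]{The canonical map of the moduli space of pointed curves in genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Preter proved that $\overline{\mathcal{M}}_{3,n}$ is of general type for $n\geq 15$. We prove that throughout this range the canonical map itself is birational, and we deduce that the birational automorphism group is $S_n$. We also determine the divisors contracted in the canonical model, show that the map to this model embeds $\mathcal{M}_{3,n}$ exactly when $n\geq 18$, and construct the model by invariant theory for $15\leq n\leq 22$.
\end{abstract}

\maketitle

\section{Introduction}

Work of Harris and Mumford \cite{HM}, Logan \cite{Lo} and many others shows that the moduli space $\Mbar{g}{n}$ with $g\geq 2$ is of general type once $g$ or $n$ is large. The Kodaira dimension is known for all $n$ in genus $1$ and $2$, see \cite{BF,BMS}. In genus $3$, Casnati and Fontanari proved that $\Mbar{3}{n}$ is rational for $1\leq n\leq 14$ \cite{CF}, and de Preter recently settled the remaining cases: $\Mbar{3}{n}$ is of general type for $n\geq 15$ \cite[Theorem 1.1]{dP}.

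De Preter's theorem says that the $m$-canonical map of a smooth projective model of $\Mbar{3}{n}$ is birational for some unspecified $m$, which may depend on $n$. Our main result is that $m=1$ always works.

\begin{theorem}\label{thm:main}
The canonical map of $\Mbar{3}{n}$ is birational onto its image for $n\geq 15$.
\end{theorem}

This is optimal in both $m$ and $n$: for every $m\geq 1$, the $m$-canonical map of $\Mbar{3}{n}$ is birational if and only if $n\geq 15$.

The proof in \cite{dP} writes the canonical class as a sum of a big and an effective class, and then analyses the singularities. We construct holomorphic forms instead. Let $\EE$ be the Hodge bundle on the moduli stack $\Mst_3$, and let $\EE_\rho$ be its Schur functor of highest weight $\rho=(\rho_1,\rho_2,\rho_3)$. The main step, carried out in Section \ref{sec:map}, is the following.

\begin{proposition}\label{prop:forms}
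For every $n\geq 15$ there is a partition $\rho=(\rho_1,\rho_2,\rho_3)$ of $n$ with $\rho_3\geq 2$ such that $\EE_\rho\otimes K_{\Mst_3}$ has a nonzero global section.
\end{proposition}

Such a section gives a canonical form on $\Mbar{3}{n}$ divisible by two $3\times 3$ determinants. The ratios of its translates under $S_n$ recover the marked points in the canonical plane, and Theorem \ref{thm:main} follows. This argument is independent of \cite{dP}.

A variety of general type has finitely many birational automorphisms, and every curve through a very general point has genus at least $2$. In Section \ref{sec:curves} we use our canonical forms to make both statements sharp for $\Mbar{3}{n}$. For comparison, biregular automorphisms of $\Mbar{g}{n}$ were determined in \cite{Ma}, and the genus of curves through a general point of $\overline{\mathcal{M}}_g$ is studied for large $g$ in \cite{Fa}.

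\begin{theorem}\label{thm:rigid}
Let $n\geq 15$. The only irreducible curves of geometric genus at most $3$ through a very general point of $\Mbar{3}{n}$ are the fibres of the $n$ forgetful maps to $\Mbar{3}{n-1}$. Every dominant rational map $\Mbar{3}{n'}\dashrightarrow\Mbar{3}{n}$ is given by forgetting and permuting marked points. In particular $\operatorname{Bir}(\Mbar{3}{n})=S_n$.
\end{theorem}

We then turn to the canonical model, which exists by \cite{BCHM}. Let $\phi_n$ be the birational map from $\Mbar{3}{n}$ to its canonical model. We call a prime divisor \textit{contracted} if $\phi_n$ is not an isomorphism at its generic point.

\begin{theorem}\label{thm:contracted}
Let $n\geq 15$. The map $\phi_n$ restricts to an open immersion on $\mathcal{M}_{3,n}$ if and only if $n\geq 18$. The contracted prime divisors of $\Mbar{3}{n}$ are exactly:
\begin{itemize}
\item[(a)] the divisors $\Delta_{0,S}$ with $|S|\geq 3$;
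\item[(b)] the divisors $\Delta_{1,S}$ with $|S|\leq 9$ or $|S|\geq n-12$;
\item[(c)] the hyperelliptic divisor, if $n\leq 17$.
\end{itemize}
\end{theorem}

Thus all the divisors $\Delta_{1,S}$ are contracted precisely when $n\leq 22$, and in this range we construct the canonical model from plane quartics. Let $\pp^{14}$ be the space of quartics, and let $Y$ be its blow-up along the locus of double conics, with exceptional divisor $E$. Set
\[
X_n=\{(F,p_1,\dots,p_n)\in\pp^{14}\times(\pp^2)^n \mid F(p_1)=\dots=F(p_n)=0\},
\]
and let $Y_n$ be the normalization of $X_n\times_{\pp^{14}}Y$. We write $h,h_1,\dots,h_n$ for the hyperplane classes of the factors.

\begin{theorem}\label{thm:model}
For $15\leq n\leq 22$ the canonical model of $\Mbar{3}{n}$ is
\[
\Proj\bigoplus_{m\geq 0}\Hz(Y_n,2mL)^{\SL},\qquad L=(n-15)h-\frac{n-17}{2}E+h_1+\dots+h_n.
\]
For $n=18,19,20$ the class $L$ is ample and this is the GIT quotient $Y_n\git\SL$. For $n=16,17$ it is $X_n\git\SL$ with polarization $(n-15)h+\sum h_i$. For $n=15$ it is the hypersurface in $(\pp^2)^{15}\git\SL$ of configurations lying on a quartic, and the geometric genus is $6006$.
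\end{theorem}

For $n\geq 23$, Proposition \ref{prop:ring} still describes the pluri-canonical forms as invariants with prescribed vanishing, but we do not obtain a GIT or modular construction of the canonical model.

\begin{remark}
Apart from \cite{dP}, the closest earlier work is that of Cl\'ery, Faber and van der Geer \cite{CFG}. They relate Teichm\"uller cusp forms to the middle cohomology of local systems on $\mathcal{M}_g$ and compute them in low weight in genus $3$, which yields nonzero canonical forms on $\Mbar{3}{n}$ for small values of $n\geq15$. We also borrow from them the construction of modular forms from concomitants that vanish on double conics. Proposition \ref{prop:ring} is a pluri-canonical version of this dictionary. Without marked points, the quotients of $\pp^{14}$ and $Y$ appear as log canonical models of $\overline{\mathcal{M}}_3$ in \cite{HL}.
\end{remark}

\section{Preliminaries}

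\subsection{Divisors on $\Mbar{3}{n}$}
We work over $\cc$. We write $\Mst_{3,n}$ for the moduli stack, $\Mbar{3}{n}$ for the coarse space and $\Mres$ for a resolution of the latter. An $m$-canonical form on $\Mbar{3}{n}$ always means a section of $mK_{\Mres}$.

For $i=0,1$, the divisor $\Delta_{i,S}$ parametrizes curves with a tail of genus $i$ carrying the points indexed by $S$, and $\Delta_{irr}$ is the remaining boundary divisor. The corresponding reduced divisors on the stack are $\delta_{i,S}$ and $\delta_{irr}$, and we set $\delta_1=\sum_S\delta_{1,S}$. Let $\lambda=\det\EE$, and let $\Hbar$ be the reduced hyperelliptic divisor on $\Mst_3$, or its pull-back. The cotangent class $\psi$ on $\Mst_{3,1}$ is nef and big. We denote by $\omega_i$ its pull-back under the map that remembers only the $i$-th point.

On $\Mst_3$ we have $K_{\Mst_3}=13\lambda-2\delta_{irr}-2\delta_1$, and there is a section $\chi_9$ of $9\lambda$ with
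\begin{equation}\label{eq:chi}
\dv(\chi_9)=\Hbar+\delta_{irr}+3\delta_1,
\end{equation}
see \cite{HM,Ic}. For $a\in\mathbb{Q}_{\geq0}^n$ we put $a(S)=\sum_{i\in S}a_i$, $|a|=\sum_i a_i$ and
\begin{equation}\label{eq:Ka}
K_a=13\lambda-2\delta_{irr}-2\delta_1+\sum_i a_i\omega_i\;\simeq\;\sum_i a_i\omega_i-5\lambda+2\Hbar+4\delta_1,
\end{equation}
where the isomorphism is division by $\chi_9^2$. Let $\one=(1,\dots,1)$, and let $\mathcal{C}^n$ be the $n$-th fibre power of the universal curve over $\Mst_3$.

\begin{lemma}\label{lemma:forms}
For $n,m\geq1$ the space of $m$-canonical forms on $\Mbar{3}{n}$ is $\Hz(\Mst_{3,n},mK_\one)$. For $m=1$ it equals $\Hz(\Mst_3,\EE^{\otimes n}\otimes K_{\Mst_3})$.
\end{lemma}

\begin{proof}
The formula for the canonical class of the stack \cite[Chapter 13]{ACG} can be written as
\[
K_{\Mst_{3,n}}=K_\one+\sum_{|S|\geq3}(|S|-2)\delta_{0,S}.
\]
The divisors in the sum are exceptional for the birational morphism $\Mst_{3,n}\to\mathcal{C}^n$. Moreover $K_\one$ is a pull-back from $\mathcal{C}^n$, which is normal. Hence $mK_{\Mst_{3,n}}$ and $mK_\one$ have the same sections. For $m=1$ these are computed by the K\"unneth formula, and they extend to $\Mres$ because holomorphic forms extend over resolutions of quotient singularities \cite{Fr1}.

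For general $m$, note that $\Delta_{1,\emptyset}$ is covered by curves obtained by attaching a pencil of plane cubics to a fixed pointed curve of genus $2$. On such a curve $K_\one$ has degree $13-24+2=-9$ and $\delta_{1,\emptyset}$ has degree $-1$. So every section of $mK_\one$ vanishes to order at least $9m$ along $\delta_{1,\emptyset}$, as in \cite[Proposition 1.5]{dP}. It is therefore a section of $mK_{\Mbar{3}{n}}=m(K_{\Mst_{3,n}}-\delta_{1,\emptyset})$. All such sections lift to $\Mres$ by \cite[Theorem 1.3]{dP}.
\end{proof}

\subsection{Plane quartics}
Let $F(x,y,z)$ be a quartic form and let $\Omega=x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy$. The residues $\eta_\ell=\operatorname{Res}(\ell\Omega/F)$ for $\ell=x,y,z$ are a basis of sections of the dualizing sheaf of the curve $F=0$. Over the locus of stable quartics in $X_n$ they give $\SL$-equivariant isomorphisms
\begin{equation}\label{eq:residue}
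\omega_i\simeq h+h_i,\qquad \lambda\simeq 3h.
\end{equation}
The tensor $F(\eta_x,\eta_y,\eta_z)\otimes(\eta_x\wedge\eta_y\wedge\eta_z)^{-1}$ depends only on the curve. It defines a section $\mathbf{F}$ of $\Sym^4\EE\otimes\lambda^{-1}$ on the complement of $\Hbar\cup\delta_1$ in $\Mst_3$, called $\chi_{4,0,-1}$ in \cite{CFG}.

Let $V\simeq\pp^5$ be the locus of double conics in $\pp^{14}$. A point of the exceptional divisor $E\subset Y$ is a pair $(Q,G)$, where $Q$ is a conic and $G$ is a nonzero quartic modulo $Q$, both up to scalars. We will use two standard degenerations throughout.

\begin{example}\label{ex:hyp}
Consider a point $(Q,G)\in E$ with $Q$ smooth and $G$ transverse to $Q$. Near this point the universal quartic over $Y$ is $F=Q^2-uG$, where $Q$ and $G$ vary and $u$ is a local equation of $E$. After the base change $u=t^2$, the curves
\[
\{Q=tw,\ w^2=G\}\subset\pp(1,1,1,2)
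\]
form a smooth family. It agrees with $F=0$ for $t\neq0$ and is hyperelliptic for $t=0$. Every smooth hyperelliptic curve of genus $3$ arises in this way. Since $\Hbar$ is the divisor where $\Sym^2\Hz(\omega_C)\to\Hz(\omega_C^{\otimes2})$ degenerates, it pulls back to $\dv(t)$.

On these curves $F_y=t(2wQ_y-tG_y)$, and the second factor is the Jacobian determinant of the two equations with respect to $y,w$. Hence $t\eta_x,t\eta_y,t\eta_z$ is a basis of $\EE$. In this basis $\mathbf{F}=t^{-1}(Q^2-t^2G)$, and \eqref{eq:residue} extends to
\begin{equation}\label{eq:hyp}
\omega_i\simeq h+h_i-\dv(t),\qquad\lambda\simeq 3h-3\dv(t),\qquad E=2\dv(t).
\end{equation}
\end{example}

\begin{example}\label{ex:cusp}
For general $\alpha,\beta\in\cc$ and general binary forms $c_2,c_4$ of degree $2$ and $4$, let
\[
F_t=x^2y^2-xz^3-\alpha t^4x^3z-\beta t^6x^4+xy\,c_2(y,z)+c_4(y,z).
\]
The curve $F_0=0$ is a general cuspidal quartic. In the chart $x=1$, blow up the cusp in the total space with weights $(1,3,2)$ on $(t,y,z)$. The result is a smooth surface. Its central fibre is the union of the normalization of $F_0=0$ and the elliptic tail $y^2=z^3+\alpha z+\beta$. We obtain an arc in $\Mst_3$ meeting $\delta_1$ transversally at a general point.

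Along the tail, $\eta_x,\eta_y,\eta_z$ have orders $-1,2,1$. It follows that $t\eta_x,\eta_y,\eta_z$ is a basis of $\EE$. In this basis
\[
\mathbf{F}=tF_t(x/t,y,z)=t^{-1}\left(x^2y^2+O(t)\right).
\]
\end{example}

\begin{lemma}\label{lemma:poles}
The poles of $\mathbf{F}$ are bounded by $\Hbar+\delta_1$. If $\Phi$ is an equivariant cubic polynomial map on $\Sym^4\cc^3$ that vanishes on squares, then the poles of $\Phi(\mathbf{F})$ are bounded by $\Hbar+2\delta_1$.
\end{lemma}

\begin{proof}
In both examples $t\mathbf{F}$ is regular. It is a square modulo $t^2$ in the first example and modulo $t$ in the second. So $\Phi(\mathbf{F})=t^{-3}\Phi(t\mathbf{F})$ has a pole of order at most $1$ and $2$ respectively.
\end{proof}

The equations in the next lemma go back to Hilbert, see \cite{AC}.

\begin{lemma}\label{lemma:ample}
The class $bh-cE$ is ample on $Y$ for $0<3c<b$.
\end{lemma}

\begin{proof}
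It suffices to show that $V$ is cut out by cubics as a scheme, since then $h$ and $3h-E$ together embed $Y$ in a product of projective spaces. For a constant vector field $\partial$ on $\cc^3$ we have
\[
8F^{5/2}\,\partial^3\sqrt{F}=4F^2\,\partial^3F-6F\,\partial F\,\partial^2F+3(\partial F)^3.
\]
The coefficients of the right hand side are cubics in $F$ that vanish on $V$. Conversely, suppose that they vanish for all $\partial$ at a point $F$ of $\pp^{14}$ with values in a local $\cc$-algebra $A$. We may assume that $F(0,0,1)=1$. Then all third derivatives of $\sqrt{F(x,y,1)}\in A[[x,y]]$ vanish, so $F$ is the square of a conic.
\end{proof}

\section{Birationality of the canonical map of $\Mbar{3}{n}$}\label{sec:map}

This section contains the proofs of Proposition \ref{prop:forms} and Theorem \ref{thm:main}. By a \textit{cusp form of weight $\rho$} we mean a section of $\EE_\rho$ on $\Mst_3$ vanishing along $\delta_{irr}$. Its \textit{total weight} is $\rho_1+\rho_2+\rho_3$. The Torelli map is dominant in genus $3$, so a nonzero Siegel cusp form of degree $3$ gives a nonzero cusp form in this sense.

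We first need an infinite series of cusp forms. Their weights are among those of the lifts described in \cite{BFG}. We give a direct construction, inspired by the Taylor expansion of the Schottky form in \cite{CG,CFG}.

\begin{lemma}\label{lemma:theta}
For every even $k\geq8$ there is a nonzero Siegel cusp form of degree $3$ and weight $(k+8,8,8)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be one of the even unimodular lattices $E_8^2$ and $D_{16}^+$. For a root $r\in\Lambda$, let $P_r(v)$ be the harmonic projection of the polynomial $(r\cdot v)^k$. It is a polynomial in $r\cdot v$ and $v\cdot v$ whose coefficients do not depend on $r$ or $\Lambda$, and it equals $(r\cdot v)^k$ when $v\cdot v=0$. The theta series
\[
\vartheta_\Lambda(\tau)(\zeta)=\sum_{r\cdot r=2}\ \sum_{v_1,v_2,v_3\in\Lambda}P_r(\zeta_1v_1+\zeta_2v_2+\zeta_3v_3)\exp\Big(\pi\sqrt{-1}\sum_{i,j}\tau_{ij}\,v_i\cdot v_j\Big)
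\]
takes values in forms of degree $k$ in $\zeta\in\cc^3$. Its coefficients are harmonic, so it is a Siegel modular form of weight $(k+8,8,8)$, see \cite{Fr2}. Put $f=\vartheta_{E_8^2}-\vartheta_{D_{16}^+}$.

The contribution of a quadruple $(v_1,v_2,v_3,r)$ depends only on its Gram matrix $M$. Let $N(M)$ be the number of quadruples with Gram matrix $M$ in $E_8^2$, minus the number in $D_{16}^+$. By a theorem of Igusa and Kneser \cite{Kn}, the two lattices represent every quadratic form of rank at most $3$ equally often. So $N(M)=0$ for singular $M$, and $f$ is a cusp form.

To see that $f\neq0$, we compute its Fourier coefficient at the Gram matrix of the root lattice $D_3\subset\mathbb{Z}^3$. We view $\zeta$ as a vector in $D_3\otimes\cc=\cc^3$ and take it isotropic. The coefficient is then $\sum_w N(M_w)(w\cdot\zeta)^k$. Here $w\in D_3^*$ is the orthogonal projection of $r$ to the span of $v_1,v_2,v_3$, and $M_w$ is the corresponding Gram matrix. Only vectors with $0<w\cdot w<2$ contribute. These are the six vectors $\pm e_i$, for which $M_w$ is a Gram matrix of $D_4$, and the eight vectors $(\pm\frac12,\pm\frac12,\pm\frac12)$, for which it is a Gram matrix of $A_4$.

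The root system $E_8$ has $3150$ subsystems of type $D_4$ and $24192$ of type $A_4$. For $D_{16}$ the numbers are $\binom{16}{4}=1820$ and $2^4\binom{16}{5}=69888$. The lattices $D_4$ and $A_4$ have $1152$ and $240$ automorphisms, so
\[
N(D_4)=1152\,(6300-1820)=5160960,\qquad N(A_4)=240\,(48384-69888)=-5160960.
\]
The Fourier coefficient is therefore $5160960$ times
\[
2(\zeta_1^k+\zeta_2^k+\zeta_3^k)-\sum_{\pm}\Big(\frac{\pm\zeta_1\pm\zeta_2\pm\zeta_3}{2}\Big)^k.
\]
Take $\zeta=(1,1,\sqrt{-2})$ and write $k=2l$. The first term has absolute value at least $2^{l+1}-4$, and the sum has absolute value at most $4(3/2)^l+4(1/2)^l$. The first bound exceeds the second for all $l\geq4$. Hence $f\neq0$.
\end{proof}

\begin{lemma}\label{lemma:ladder}
For every odd $j\geq1$ there is a nonzero cusp form $f_j$ of total weight $27+j$ with $\rho_3\geq7$. The form $f_1$ has weight $(12,8,8)$ and vanishes along $\delta_{irr}+2\delta_1$.
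\end{lemma}

\begin{proof}
For $j\geq5$, apply Lemma \ref{lemma:theta} with $k=j+3$. For $j=1$, take $f_1=\chi_9\mathbf{F}$ and use \eqref{eq:chi} and Lemma \ref{lemma:poles}.

For $j=3$ we use two classical plethysms \cite{Th}. The representation $\Sym^3\Sym^4\cc^3$ has a summand of highest weight $(7,4,1)$, while all highest weights of $\Sym^6\Sym^2\cc^3$ have even entries. Projecting $F^{\otimes3}$ to this summand therefore gives a nonzero equivariant cubic map $\Phi$ that vanishes on squares. By \eqref{eq:chi} and Lemma \ref{lemma:poles}, the product $f_3=\chi_9\Phi(\mathbf{F})$ is a nonzero cusp form of weight $(13,10,7)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
Recall that the Cartan product $\EE_\rho\otimes\EE_{\rho'}\to\EE_{\rho+\rho'}$ of two nonzero vectors is nonzero, as it is multiplication of sections on the flag variety. Consider the product
\[
\chi_9^2\ \text{ if } n=15,\qquad \chi_9f_{n-15}\ \text{ if $n\geq16$ is even},\qquad f_1f_{n-16}\ \text{ if $n\geq17$ is odd}.
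\]
It has total weight $n+39$, and the last entry of its weight is at least $15$. Both factors vanish along $\delta_{irr}$, and the first vanishes at least twice along $\delta_1$. Since $K_{\Mst_3}=13\lambda-2\delta_{irr}-2\delta_1$, we obtain $\rho$ by subtracting $(13,13,13)$ from the weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be as in Proposition \ref{prop:forms}. Because $\rho_3\geq2$, there is an inclusion
\[
\EE_\rho=\lambda^{\otimes2}\otimes\EE_{\rho-(2,2,2)}\subset{\textstyle\bigwedge^3}\EE\otimes{\textstyle\bigwedge^3}\EE\otimes\EE^{\otimes(n-6)}\subset\EE^{\otimes n}.
\]
Write $[i\,j\,k]$ for the determinant of a local basis of $\EE$ evaluated at $p_i,p_j,p_k$. By Lemma \ref{lemma:forms} we get a nonzero canonical form $[1\,2\,3][4\,5\,6]\,\Xi$, where $\Xi$ depends only on $(C,p_7,\dots,p_n)$. Its translates under $S_n$ are canonical forms as well. Hence, for any six distinct indices, the function
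\begin{equation}\label{eq:ratio}
\frac{[i_1\,i_2\,i_3][i_4\,i_5\,i_6]}{[i_1\,i_2\,i_4][i_3\,i_5\,i_6]}
\end{equation}
is a ratio of two canonical forms. The product
\begin{equation}\label{eq:cross}
\frac{[1\,2\,3][4\,5\,6]}{[1\,2\,4][3\,5\,6]}\cdot\frac{[1\,2\,4][3\,5\,7]}{[1\,2\,3][4\,5\,7]}=\frac{[4\,5\,6][3\,5\,7]}{[3\,5\,6][4\,5\,7]}
\end{equation}
is the cross-ratio of the lines joining $p_5$ to $p_3,p_4,p_6,p_7$ in the canonical plane of $C$. By symmetry, the function field of the canonical image contains the cross-ratio of the lines joining any marked point to any four others.

These cross-ratios determine a general configuration up to $\mathrm{PGL}_3$: if $p_1,\dots,p_4$ is the standard frame, they give the lines $p_1p_i$ and $p_2p_i$ for each $i\geq5$. Finally, $14$ general points on a smooth quartic $C$ lie on no other quartic, since $h^0(C,\mathcal{O}_C(4))=14$. So the canonical map is generically injective.
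\end{proof}

\section{Curves through a general point}\label{sec:curves}

Here we prove Theorem \ref{thm:rigid}. Let $n\geq15$ and let $B$ be the normalization of an irreducible curve through a very general point of $\Mres$. We begin with a standard observation, see \cite[Section 1]{BDELU}.

We may assume that $B$ is a general fibre of a smooth family whose total space maps dominantly and generically finitely to $\Mres$. By pull-back and adjunction, $m$-canonical forms restrict to sections of $mK_B$, compatibly with taking ratios. This has two consequences.
\begin{itemize}
\item[(A)] By Theorem \ref{thm:main}, the canonical map of $B$ is birational. So $B$ has genus at least $3$, and every non-constant function on $B$ has degree at least $3$.
\item[(B)] If $B$ has genus $3$, then the moving part of the restriction to $B$ of any linear system of $m$-canonical forms has degree at most $4m$.
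\end{itemize}
Note also that the degree of the moving part is additive in products of linear systems.

\begin{lemma}\label{lemma:genus3}
If $B$ has genus $3$, then it is a fibre of a map forgetting one marked point.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $n=15$. The section $\chi_9^2$ gives a canonical form which is a product of five brackets, for any partition of the marked points into triples. Let $u$ and $u'$ be functions of the form \eqref{eq:ratio} with disjoint sets of indices. Then there is a canonical form $\eta\neq 0$ such that $u\eta$, $u'\eta$ and $uu'\eta$ are canonical forms. By (B) we have $\deg u|_B+\deg u'|_B\leq4$, so by (A) one of $u,u'$ is constant on $B$.

Call a set $R$ of indices \textit{rigid} if the projective equivalence class of $(p_i)_{i\in R}$ is constant along $B$. Two rigid sets with four common elements have rigid union. By \eqref{eq:cross}, a set of seven indices is rigid if all functions \eqref{eq:ratio} with indices in that set are constant on $B$. So of two disjoint sets of size $7$, at least one is rigid.

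It follows that there is a rigid set of size $8$. Indeed, either all sets of size $7$ are rigid, or we can take the complement of one that is not. Let $R$ be a maximal rigid set with $|R|\geq8$, and suppose that it misses two indices $i,j$. Choose disjoint subsets $A,A'\subset R$ of size $4$. By maximality, $A\cup\{i\}$ and $A'\cup\{j\}$ are not rigid. They extend to disjoint sets of size $7$, a contradiction. Thus $14$ of the points are constant along $B$, and so is the quartic through them.

\textbf{Case 2:} $n\geq16$. Choose a set $T$ of $15$ indices such that the map $\pi_T$ remembering these points is non-constant on $B$. Choose $m$ such that $|m\psi|$ is birational on $\Mbar{3}{1}$. Multiply the $m$-th power of the canonical system of $\Mbar{3}{15}$, pulled back by $\pi_T$, with the pull-backs of $|m\psi|$ for all $i\notin T$. By Lemma \ref{lemma:forms} the result is a system of $m$-canonical forms.

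The curve $\pi_T(B)$ has genus at least $3$ by (A), and the canonical map of $\Mbar{3}{15}$ is birational on it. So its image has degree at least $4$, and the first factor already contributes $4m$. By (B) the other factors have no moving part on $B$. Hence $[C,p_i]$ is constant along $B$ for all $i\notin T$. Then $B$ is birational to $\pi_T(B)$, and Case 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The first assertion follows from (A) and Lemma \ref{lemma:genus3}. Let $\varphi:\Mbar{3}{n'}\dashrightarrow\Mbar{3}{n}$ be dominant, and let $C$ be a very general curve of genus $3$. Moving one marked point on $C$ gives a curve whose image under $\varphi$ is a point or has genus at most $3$. In both cases the image lies in a fibre over $\mathcal{M}_3$.

Therefore $\varphi$ descends to a dominant rational self-map $[C]\mapsto[C']$ of $\mathcal{M}_3$, and it induces a dominant map $C^{n'}\dashrightarrow(C')^n$. Each coordinate of this map depends on some $p_i$, through a non-constant map $C\to C'$. Such a map is an isomorphism, and it is unique because $C$ has no automorphisms. After identifying $C'$ with $C$, the coordinate equals $p_i$.
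\end{proof}

\section{The canonical ring}\label{sec:ring}

We now prove Theorem \ref{thm:model}. The scheme $X_n$ is a complete intersection, flat over $\pp^{14}$ with integral generic fibre, and smooth in codimension one. So it is a normal variety, and $Y_n\to Y$ is equidimensional. For later use we allow weights $a\in\mathbb{Q}^n_{\geq0}$, and we put
\[
L_a=(|a|-15)h-\frac{|a|-17}{2}E+\sum_i a_ih_i.
\]

To each subset $S\subseteq\{1,\dots,n\}$ we attach two arcs in $Y_n$. Take the family $F_t$ of Example \ref{ex:cusp} with general sections
\[
p_i=(1,t^3y_i,t^2z_i)\ \text{ for } i\in S,\qquad p_i=(x_i,y_i,z_i)\ \text{ for } i\notin S,
\]
where $x_i,y_i,z_i$ are power series in $t$. This defines an arc $\gamma_S$ in $Y_n$, whose stable model meets $\delta_{1,S}$ transversally at a general point. Let $\gamma_S'$ be its image under $\operatorname{diag}(t^2,1,1)$. It is given by the quartic
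\begin{equation}\label{eq:second arc}
t^4F_t(x/t^2,y,z)=x^2y^2-t^2x(z^3+\alpha x^2z+\beta x^3-yc_2)+t^4c_4,
\end{equation}
with the points $(1,ty_i,z_i)$ for $i\in S$ and $(t^2x_i,y_i,z_i)$ for $i\notin S$. The arc $\gamma_S$ misses $E$, while $\gamma_S'$ meets $E$ with multiplicity $2$.

\begin{proposition}\label{prop:ring}
Suppose that $mL_a$ has integral coefficients. Then \eqref{eq:Ka} and \eqref{eq:residue} identify the sections $\sigma$ of $mK_a$ on $\Mst_{3,n}\setminus\delta_1$ with the elements $s\in\Hz(Y_n,mL_a)^{\SL}$. For $\sigma\neq0$ and general arcs as above,
\begin{equation}\label{eq:orders}
\ord_{\delta_{1,S}}(\sigma)=\ord_{\gamma_S}(s)+m\big(9-a(S)\big)=\ord_{\gamma'_S}(s)+m\big(12-a(S^c)\big).
\end{equation}
\end{proposition}

\begin{proof}
Over the irreducible stable quartics, $X_n$ is a $\mathrm{PGL}_3$-torsor over the corresponding open substack of $\mathcal{C}^n$, and $K_a$ pulls back to $L_a$. So sections of $mK_a$ and invariant sections of $mL_a$ agree there.

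The $n$-th fibre power of the family in Example \ref{ex:hyp} is finite and surjective over the corresponding open subset of $Y_n$. On it, \eqref{eq:Ka} and \eqref{eq:hyp} give
\[
K_a\simeq(|a|-15)h+\sum_i a_ih_i+(-|a|+15+2)\dv(t)=L_a.
\]
Thus $\sigma$ is regular along $\Hbar$ if and only if $s$ is regular along the preimage of $E$. The points not yet considered have codimension at least $2$, both in $\Mst_{3,n}\setminus\delta_1$ and in $Y_n$. This proves the first assertion.

Along $\gamma_S$ the Hodge bundle has basis $t\eta_x,\eta_y,\eta_z$. So $\lambda\simeq3h-\dv(t)$. Also $\omega_i\simeq h+h_i-\dv(t)$ for $i\in S$, and $\omega_i\simeq h+h_i$ otherwise. By \eqref{eq:Ka} we get
\[
K_a\simeq L_a+(-a(S)+5+4)\dv(t),
\]
which is the first equality in \eqref{eq:orders}.

For the second equality, view $s$ as a function of a form $F$ and vectors $p_i\in\cc^3$. It is homogeneous of degree $m(|a|-15)$ in $F$ and of degree $ma_i$ in $p_i$. By $\SL$-invariance,
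\[
s(F\circ g^{-1},gp_1,\dots,gp_n)=\det(g)^{m(20-|a|)}s(F,p_1,\dots,p_n)\quad\text{for } g\in\mathrm{GL}_3.
\]
To pass from $\gamma_S$ to $\gamma'_S$, we applied a matrix of determinant $t^2$, multiplied the quartic by $t^4$, and divided the points indexed by $S$ by $t^2$. Adding the contribution of $E$, we find that $\ord_{\gamma'_S}(s)-\ord_{\gamma_S}(s)$ is $m$ times
\[
2(20-|a|)+4(|a|-15)-2a(S)-(|a|-17)=\big(9-a(S)\big)-\big(12-a(S^c)\big).\qedhere
\]
\end{proof}

In particular, for any $n\geq 1$ and even $m$, the $m$-canonical forms on $\Mbar{3}{n}$ are the invariant sections of $mL$ that vanish to order at least $m(|S|-9)$ along $\gamma_S$ for all $S$.

\begin{corollary}\label{cor:ring}
Suppose that $|a|\leq21$, or that $a=\one$ and $n=22$. Then, for $m$ as above,
\[
\Hz(\Mst_{3,n},mK_a)=\Hz(Y_n,mL_a)^{\SL}.
\]
If $|a|\leq17$, this space equals $\Hz\big(X_n,m(|a|-15)h+m\sum a_ih_i\big)^{\SL}$.
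\end{corollary}

\begin{proof}
The numbers $9-a(S)$ and $12-a(S^c)$ add up to $21-|a|$. Under either hypothesis one of them is non-negative, so $\sigma$ is regular along $\delta_{1,S}$ by \eqref{eq:orders}. If $|a|\leq17$, the coefficient of $E$ in $L_a$ is non-negative. It can then be dropped, since $E$ is exceptional over the normal variety $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
By Lemma \ref{lemma:forms}, Lemma \ref{lemma:ample} and Corollary \ref{cor:ring}, only the description for $n=15$ remains. Let $D\subset(\pp^2)^{15}$ be the hypersurface defined by the determinant of the $15$ quartic monomials evaluated at the $15$ points. It has multidegree $(4,\dots,4)$.

The projection $X_{15}\to D$ is an isomorphism over the open set where this matrix has corank $1$. It has positive-dimensional fibres over the complement, which therefore has codimension at least $2$ in $D$. So the hypersurface $D$ is regular in codimension one, hence normal. Line bundles on $(\pp^2)^{15}$ have no first cohomology, and we conclude that the canonical ring is
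\[
\Big(\bigoplus_{m\geq0}\big((\Sym^m\cc^3)^{\otimes15}\big)^{\SL}\Big)\Big/(\det).
\]
Its dimension in degree $1$ is the number of standard tableaux of shape $(5,5,5)$, which is $6006$.
\end{proof}

\section{Contracted divisors}\label{sec:contracted}

It remains to prove Theorem \ref{thm:contracted}. We use two facts about the augmented base locus $\mathbf{B}_+$.
\begin{itemize}
\item For a big divisor $A$ on a normal projective variety, the complement of $\mathbf{B}_+(A)$ is the largest open set on which all sufficiently large and divisible multiples of $A$ are base point free and define an isomorphism onto the image \cite[Theorem A]{BCL}.
\item On a smooth projective variety of general type, every irreducible component of $\mathbf{B}_+(K)$ is uniruled \cite{BBP}.
\end{itemize}

\begin{lemma}\label{lemma:open}
Let $n\geq c$ with $c\in\{15,18\}$, and let $a=(c/n,\dots,c/n)$. If some multiple of $K_a$ is base point free and defines a quasi-finite morphism on an open set $U\subset\Mbar{3}{n}$, then $\phi_n$ is an open immersion on $U$.
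\end{lemma}

\begin{proof}
By Corollary \ref{cor:ring} and Lemma \ref{lemma:ample}, the section ring of a multiple of $K_a$ is the ring of invariant sections of a semiample line bundle, so it is finitely generated. The morphism from $U$ to its $\Proj$ is quasi-finite and birational, hence an open immersion by Zariski's main theorem. Thus $U$ misses $\mathbf{B}_+(K_a)$. Since $K_\one-K_a$ is nef, we have $\mathbf{B}_+(K_\one)\subseteq\mathbf{B}_+(K_a)$. We conclude by Lemma \ref{lemma:forms}.
\end{proof}

Recall from \cite{MFK} that $n$ points in $\pp^2$ with equal weights are stable if fewer than $n/3$ of them coincide and fewer than $2n/3$ lie on a line. Recall also that smooth quartics and squares of smooth conics are semistable.

\begin{proof}[Proof of Theorem \ref{thm:contracted}]
\textbf{Step 1:} \textit{the interior, for $n\geq18$.} Take $a=(18/n,\dots,18/n)$, so that
\[
L_a=\frac{57}{28}h+\frac1{28}(27h-14E)+\frac{18}{n}\sum_i h_i
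\]
is ample. Consider a point of $Y_n$ coming from a smooth curve, possibly hyperelliptic, with distinct marked points. It is semistable for $h$. By \eqref{eq:chi} and \eqref{eq:hyp}, the form $\chi_9$ defines an invariant section of $27h-14E$ that does not vanish at this point. Moreover, at most two of the $p_i$ coincide in $\pp^2$ and at most four lie on a line, so the configuration is stable. Hilbert--Mumford weights are additive, and hence the point is stable for $L_a$.

Its orbit determines the curve, and determines the marked points up to finitely many choices. We saw in the proof of Proposition \ref{prop:ring} that $K_a$ and $L_a$ agree at such points. By Corollary \ref{cor:ring}, Lemma \ref{lemma:open} applies to $U=\mathcal{M}_{3,n}$.

\smallskip
\textbf{Step 2:} \textit{the divisors not in the list are not contracted.} Take $a=(15/n,\dots,15/n)$. Let $U$ be the open set of pointed curves whose image in $\mathcal{C}^n$ is an irreducible plane quartic with $n$ smooth points, such that at least $n-1$ of the points are distinct and no other quartic contains them all. These configurations are stable, so $U\to(\pp^2)^n\git\SL$ is an injective morphism. By Corollary \ref{cor:ring} it is defined by sections of a multiple of $K_a$. So $\phi_n$ is an open immersion on $U$.

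For a fixed smooth quartic $C$, the tuples of distinct points lying on a second quartic form a set of dimension at most $\dim|\mathcal{O}_C(4)|=13\leq n-2$. Also, $14$ general points on any irreducible quartic lie on no other quartic. Therefore $U$ meets every prime divisor except $\Hbar$, the $\Delta_{1,S}$, and the $\Delta_{0,S}$ with $|S|\geq3$.

The divisor $\Hbar$ is not contracted for $n\geq18$ by Step 1. Suppose that $10\leq|S|\leq n-13$. Then $\Delta_{1,S}$ is birational to $\Mbar{1}{r}\times\Mbar{2}{r'}$ with $r\geq11$ and $r'\geq14$. Both factors have non-negative Kodaira dimension, by \cite{BF} and \cite[Theorem 1.1]{BMS}. So $\Delta_{1,S}$ is not uniruled, and its strict transform is not contained in $\mathbf{B}_+(K_{\Mres})$. Hence it is not contracted.

\smallskip
\textbf{Step 3:} \textit{the divisors in the list are contracted.} A divisor is contracted if all forms of sufficiently divisible degree $m$ vanish along it, or if their ratios are constant on curves that cover it. For (a), use that $\phi_n$ factors through the coarse space of $\mathcal{C}^n$.

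For (b) we apply \eqref{eq:orders} with $a=\one$. If $|S|<9$ or $|S^c|<12$, all forms vanish along $\Delta_{1,S}$. For $S=\emptyset$ this also holds on the coarse space, because $9m>m$. If $|S|=9$, the value of $\phi_n$ at a general point of $\Delta_{1,S}$ outside the base locus depends only on $\gamma_S(0)$. The image of this point under the finite map $Y_n\to Y\times(\pp^2)^n$ does not change when the elliptic tail varies. If $|S^c|=12$, we use $\gamma'_S(0)$ in the same way. By \eqref{eq:second arc}, its image does not change when we vary $c_2$ and $c_4$, and thus the component of genus $2$, while fixing $[y_i:z_i]$ for $i\notin S$.

For (c), Corollary \ref{cor:ring} shows that all forms come from $X_n$. By \eqref{eq:hyp} they vanish along $\Hbar$ to order at least $m(17-n)$. If $n=17$, their ratios on $\Hbar$ depend only on the conic $Q$ and the points on it, and not on the branch divisor cut out by $G$. So $\Hbar$ is contracted for $n\leq17$. In particular $\phi_n$ is not an open immersion on $\mathcal{M}_{3,n}$ in these cases.
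\end{proof}

\end{document}
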